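\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\CC}{\mathcal C}
\newcommand{\Dir}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\hit}{hit}
\newcommand{\rem}[1]{\medskip\noindent{\bf #1}}

\title{Static criteria for dynamical percolation\\ on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dynamical percolation the edges of a graph are resampled independently, and one asks whether an infinite cluster can appear or disappear at exceptional times. We give a necessary and sufficient condition for each of these to happen on an arbitrary graph. The condition is variational and involves only ordinary percolation at nearby parameters. It implies that on every graph an infinite cluster can appear at $p_c$ only if $\int_{p_c}^1dp/\theta(p)<\infty$, which H\"aggstr\"om and Pemantle proved for trees. We also show that on every graph the existence of a transient cluster does not depend on time, so a transient critical cluster never disappears.

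We then turn to Lyons' problem of deciding which trees have an infinite cluster at all times. A logarithmic capacity condition is sufficient on every tree. However, no capacity condition, and no almost sure property of the static cluster, is both necessary and sufficient. Finally, we locate the transition, found by Peres, Schramm and Steif on spherically symmetric trees, between finitely and infinitely many components of the set of percolation times. In the borderline case that they left open, the number of components is finite.
\end{abstract}

\section{Introduction}

Let $G$ be an infinite, connected, locally finite graph with a distinguished vertex $o$, and attach a number $p_e\in(0,1)$ to each edge. In bond percolation the edges are open independently with these probabilities. Let $\CC$ be the event that some open cluster is infinite. When all $p_e$ equal $p$, we write $\pi_p$ for the law, $\theta(p)=\pi_p(o\leftrightarrow\infty)$, and $p_c$ for the critical value.

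Dynamical percolation was introduced by H\"aggstr\"om, Peres and Steif \cite{HPS} and independently by Benjamini. It is the stationary process $(\omega_t)$ in which every edge is resampled at rate $1$. For constant $p\ne p_c$, the occurrence of $\CC$ does not depend on $t$. At $p_c$ there are two questions. If there is no infinite cluster at a fixed time, can one appear at an exceptional time? If there is one, can it disappear? We call the model \emph{stable} if a.s.\ $\omega_t\in\CC$ for all $t$.

On trees the first question is answered by a capacity criterion \cite{HPS}, refined in \cite{PS,K}. H\"aggstr\"om and Pemantle \cite{HP} showed that an infinite cluster can appear on a tree only if $\int_{p_c}^1dp/\theta(p)<\infty$, and that this is sufficient for spherically symmetric trees. Infinite clusters do appear on the triangular and square lattices \cite{SS,GPS}. For a general graph, they were known not to appear if $\theta(p)=O(p-p_c)$ \cite{HPS}. See \cite{St} for a survey.

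The second question is less well understood. Lyons \cite{Ly00} pointed out that no reasonable necessary and sufficient condition for stability was known even for trees. Peres, Schramm and Steif \cite{PSS} studied spherically symmetric trees. Let $w_n$ be the expected number of vertices of level $n$ connected to the root. If $w_n\asymp n(\log n)^\alpha$, they proved stability for $\alpha>2$ and instability for $1<\alpha\le2$. For general graphs they showed that a finite sum of influences implies stability.

\medskip
Our first theorem expresses both questions in terms of static percolation. For $k\ge1$, let $\omega^k$ be obtained from a percolation configuration $\omega$ by closing each open edge $e$ independently with probability $2^{-k}(1-p_e)$. Thus $\omega^k$ is percolation with parameters $p_e-2^{-k}p_e(1-p_e)$. For a sequence $h=(h_k)_{k\ge1}$ of Borel functions with values in $[0,\infty]$, put
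\[
\|h\|^2:=\sum_k2^k\,\EE\bigl[h_k(\omega^k)^2\bigr],\qquad
Uh(\omega):=\sum_k\EE\bigl[h_k(\omega^k)\bigm|\omega\bigr].
\]
The expectations in $Uh$ are over the closing of edges, so $Uh$ is defined at every $\omega$. For an event $B$, define
\[
\capa(B):=\inf\bigl\{\|h\|^2: Uh\ge1\text{ on }B\bigr\},\qquad
\hit(B):=\PP\bigl(\omega_t\in B\text{ for some }t\in[0,1]\bigr).
\]

\begin{theorem}\label{t.main}
Consider any graph with any edge probabilities.

\smallskip\noindent
(i). $\hit(B)\le57\capa(B)$ for every Borel event $B$, and $\capa(B)\le32\hit(B)$ if $B$ is open or closed in the product topology.

\smallskip\noindent
(ii). The model is stable if and only if $\capa(\CC^c)=0$. There is a.s.\ no infinite cluster at any time if and only if $\capa(\CC)=0$.

\smallskip\noindent
The same holds if $\omega^k$ is instead obtained by opening each closed edge with probability $2^{-k}p_e$.
\end{theorem}

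\rem{Remark:}
That hitting probabilities are governed by the Dirichlet form is classical \cite{FOT}, and $\capa$ has the form of a capacity in the sense of Meyers \cite{Me}. The point here is that the kernel can be taken to be the monotone coupling of static percolation, so that monotone events supply their own test functions. The link is that two independent thinnings of one configuration form a noise pair. This was used for other purposes in \cite{ABGM,Li}.

\medskip
The simplest test function extends the theorem of H\"aggstr\"om and Pemantle from trees to all graphs.

\begin{theorem}\label{t.HP}
For every graph, every constant parameter $p$ and every increasing Borel event $A$,
\[
\hit(A)\le114\,\Bigl(\int_p^1\frac{dq}{\pi_q(A)}\Bigr)^{-1}.
\]
In particular, if $\int_{p_c}^1dp/\theta(p)=\infty$, then at $p_c$ there is a.s.\ no infinite cluster at any time.
\end{theorem}

\rem{Remarks:}
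(1). By \cite{HP}, no weaker growth condition on $\theta$ suffices, even for spherically symmetric trees.\\
(2). The theorem applies if $\theta(p_c+\eps)=O(\eps\log(1/\eps))$. This covers the behavior $\eps(\log(1/\eps))^{2/7}$ predicted for $\Z^6$ \cite{EGG}, which the criterion of \cite{HPS} does not.

\medskip
The next result gives a geometric condition for stability on every graph. A cluster is called transient if simple random walk on it is transient.

\begin{theorem}\label{t.type}
Consider any graph with any edge probabilities. The effective conductance from $o$ to infinity in $\omega_t$ is a.s.\ right-continuous with left limits in $t$. Consequently:

\smallskip\noindent
(i). If at a fixed time there is a transient cluster with positive probability, then a.s.\ there is one at all times. In particular the model is stable.

\smallskip\noindent
(ii). Otherwise, a.s.\ all clusters are recurrent at all times.
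\end{theorem}

\rem{Remark:}
By (ii), an infinite cluster that appears at an exceptional time is always recurrent.

\medskip
We now discuss trees. The root is $\rho$, the level of a vertex $x$ is $|x|$, and $\pi(x):=\PP(\rho\leftrightarrow x)$. For a measure $\nu$ on the infinite rays from $\rho$, let $\nu(x)$ be the mass of the rays through $x$. If $\sup_ep_e<1$, then by Lyons' theorem \cite{Ly92} the root percolates with positive probability exactly when $\sum_x\nu(x)^2/\pi(x)<\infty$ for some probability measure $\nu$. Slightly more gives stability, with no symmetry assumption.

\begin{theorem}\label{t.flow}
Consider any tree with any edge probabilities. If for some $\eps>0$ and some probability measure $\nu$ on rays
\[
\sum_x\bigl(\log(1+|x|)\bigr)^{1+\eps}\,\frac{\nu(x)^2}{\pi(x)}<\infty,
\]
then the model is stable.
\end{theorem}

This contains Theorem 1.2(i) of \cite{PSS}. One would expect that some capacity condition of this kind is also necessary, as it is for static percolation and for the appearance of an infinite cluster. That is false.

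\begin{theorem}\label{t.nogo}
For every $\eps\in(0,1)$ there is a tree $T$ with $p_c=1/2$ which percolates at $1/2$, is not stable at $1/2$, and has the following two properties.

\smallskip\noindent
(i). There is a tree $T'\supset T$ with $p_c=1/2$ which is stable at $1/2$, such that for every choice of edge conductances depending only on the level, the effective conductances from the root to infinity satisfy
\[
C_{\rm eff}(T)\le C_{\rm eff}(T')\le(1+\eps)\,C_{\rm eff}(T).
\]

\noindent
(ii). There are edge probabilities $p'_e\in[1/2,1/2+\eps]$ for which $T$ is stable, such that the laws of the cluster of the root under $(p'_e)$ and under $\pi_{1/2}$ are mutually absolutely continuous.
\end{theorem}

\rem{Remarks:}
(1). By (i), any condition asking that the boundary of the tree have positive capacity for some (or every) gauge in a given family gives the same answer for $T$ and $T'$. By (ii), no property that the static cluster has almost surely, or with positive probability, can characterize stability. In this sense Lyons' problem has no solution of the expected kind.\\
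(2). Theorem \ref{t.main} does solve the problem, but only by a variational formula on the space of configurations. We do not obtain an explicit test for all trees.

\medskip
Our last result concerns the second phase transition of \cite{PSS}. Consider a spherically symmetric tree whose edge probabilities depend only on the level and are bounded away from $0$ and $1$. Let $Z$ be the set of $t\in[0,1]$ at which the root percolates. When $w_n\asymp n^\alpha$, it is shown in \cite{PSS} that $Z$ has finitely many components for $\alpha>2$, and infinitely many with positive probability for $1<\alpha<2$. The first open question there asks whether the latter also holds for $\alpha=2$, where the expected number of switches is infinite. It does not.

\begin{theorem}\label{t.second}
In this setting, suppose that $\sum_n1/w_n<\infty$ and that $w_n\asymp n^\alpha L(n)$ with $L$ slowly varying. Then $Z$ has infinitely many components with positive probability if and only if
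\[
\sum_n\frac{w_n}{n^3}<\infty.
\]
If the sum diverges, then a.s.\ there is a level $N$ such that, at every time in $[0,1]$, the root percolates if and only if it is connected to level $N$.
\end{theorem}

\rem{Notation:}
A function or event is \emph{local} if it depends on finitely many edges. We write $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$. The letters $c$ and $C$ denote positive constants which may change from line to line.

\rem{Convention:}
We use the right-continuous version of $(\omega_t)$. Since no two edges switch simultaneously, this choice does not affect the existence of infinite or transient clusters. We take the measurability of events such as those above for granted; see \cite{HPS}.

\medskip
Section \ref{s.lemmas} contains the basic maximal inequality. Theorems \ref{t.main} and \ref{t.HP} are proved in Section \ref{s.main}, Theorem \ref{t.type} in Section \ref{s.type} and Theorem \ref{t.flow} in Section \ref{s.flow}. The examples of Theorem \ref{t.nogo} are built in Section \ref{s.examples}, and Theorem \ref{t.second} is proved in Section \ref{s.second}. Section \ref{s.open} lists some open questions.

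\section{Some lemmas}\label{s.lemmas}

We will use the following fact, which is Lemma 3.2 of \cite{PSS}. Its proof does not use that the $p_e$ are equal.

\begin{lemma}\label{l.PSS}
The following are equivalent: the model is stable; a.s.\ some ball around $o$ is connected to infinity at all times in $[0,1]$; with positive probability $o$ percolates at all times in $[0,1]$.
\end{lemma}

For a finite set $S$ of edges let $\chi_S=\prod_{e\in S}(\omega(e)-p_e)/\sqrt{p_e(1-p_e)}$. These functions are an orthonormal basis of $L^2$, and the generator $\mathcal L$ of the dynamics satisfies $\mathcal L\chi_S=-|S|\chi_S$. For a local function $g=\sum_S\hat g(S)\chi_S$, the Dirichlet form is
\begin{equation}\label{e.dir}
\Dir(g)=\sum_S|S|\,\hat g(S)^2=\sum_e(1-p_e)\,\EE\Bigl[\one_{\{e\text{ open}\}}\bigl(g(\omega)-g(\omega\setminus e)\bigr)^2\Bigr].
\end{equation}
Put $\|g\|_*^2:=\EE[g^2]+\Dir(g)=\langle g,(1-\mathcal L)g\rangle$. The next lemma is standard; we recall the proof by the decomposition of Lyons and Zheng \cite{LZ}.

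\begin{lemma}\label{l.max}
For every local $g$, we have $\EE\bigl[\sup_{t\in[0,1]}g(\omega_t)^2\bigr]\le19\,\|g\|_*^2$.
\end{lemma}

\begin{proof}
Let $M_t=g(\omega_t)-g(\omega_0)-\int_0^t\mathcal Lg(\omega_s)\,ds$, and let $M'_t$ be the same expression for the process run backwards from time $1$. By reversibility both are martingales, with $\EE[M_1^2]=\EE[(M'_1)^2]=2\Dir(g)$. Except at finitely many jump times,
\[
2\bigl(g(\omega_t)-g(\omega_0)\bigr)=M_t-(M'_1-M'_{1-t}).
\]
Doob's inequality bounds the $L^2$ norm of $\sup_t|g(\omega_t)|$ by $\|g\|_2+3\sqrt{2\Dir(g)}$, which is at most $\sqrt{19}\,\|g\|_*$.
\end{proof}

Define $Q_kf(\omega^k):=\EE[f(\omega)\mid\omega^k]$. The adjoint of this operator is $Q_k^*h_k(\omega)=\EE[h_k(\omega^k)\mid\omega]$, so that $Uh=\sum_kQ_k^*h_k$. Let
\[
R:=\sum_{k\ge1}2^{-k}Q_k^*Q_k.
\]
The next lemma says that $R$ is comparable to the resolvent $(1-\mathcal L)^{-1}$ of the dynamics.

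\begin{lemma}\label{l.R}
We have $R\chi_S=R_S\chi_S$, where $1/8\le(1+|S|)R_S\le3$.
\end{lemma}

\begin{proof}
Fix $k$ and $e$. Write $s=2^{-k}$, $p=p_e$ and $p'=p-sp(1-p)$. The covariance of $\omega(e)$ and $\omega^k(e)$ is $p'(1-p)$, so their squared correlation is
\[
\gamma_{e,k}=\frac{p'(1-p)}{p(1-p')}=1-\frac{s}{1+ps}\in\Bigl[1-s,\ 1-\frac{2s}3\Bigr].
\]
Any function of a two-valued variable is affine, and different edges are independent. Hence $Q_k^*Q_k\chi_S=\bigl(\prod_{e\in S}\gamma_{e,k}\bigr)\chi_S$. With $m=|S|$,
\[
R_S\le\sum_k2^{-k}\Bigl(1-\frac23\,2^{-k}\Bigr)^m\le2\int_0^{1/2}\Bigl(1-\frac{2u}3\Bigr)^mdu\le\frac3{m+1}.
\]
For the lower bound, keep only the term with $2^{-k}\le\frac1{2(m+1)}<2^{1-k}$. It is at least $2^{-k}(1-m2^{-k})\ge\frac1{8(m+1)}$.
\end{proof}

\begin{proposition}\label{p.key}
For every sequence $h$ of nonnegative Borel functions,
\[
\EE\Bigl[\sup_{t\in[0,1]}Uh(\omega_t)^2\Bigr]\le57\,\|h\|^2.
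\]
\end{proposition}

\begin{proof}
Suppose first that the $h_k$ are local and that only finitely many are nonzero. Put $g=Uh$ and $f=(1-\mathcal L)g$. By Cauchy--Schwarz and Lemma \ref{l.R},
\[
\|g\|_*^2=\langle g,f\rangle=\sum_k\langle h_k,Q_kf\rangle\le\|h\|\,\langle f,Rf\rangle^{1/2}\le\sqrt3\,\|h\|\,\|g\|_*.
\]
Lemma \ref{l.max} now gives the claim.

A nonnegative lower semicontinuous function is an increasing limit of nonnegative local functions. So monotone convergence extends the claim to all sequences of such functions. Finally, by the Vitali--Carath\'eodory theorem, a nonnegative Borel function is dominated everywhere by a lower semicontinuous function whose $L^2$ norm is larger by as little as we wish.
\end{proof}

Exchanging the words open and closed gives the same statements when $\omega^k$ is obtained by opening edges.

\section{Proof of Theorems \ref{t.main} and \ref{t.HP}}\label{s.main}

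\begin{proof}[Proof of Theorem \ref{t.main}]
The bound $\hit(B)\le57\capa(B)$ follows from Proposition \ref{p.key} and Markov's inequality. We prove the reverse bound in three steps.

Let $B$ be local and nonempty. Let $\tau$ be its hitting time and $u(\omega)=\EE[e^{-\tau}\mid\omega_0=\omega]$. Then $u$ is local, $u=1$ on $B$, and $(1-\mathcal L)u=0$ off $B$. Therefore, by stationarity,
\[
\|u\|_*^2=\langle1,(1-\mathcal L)u\rangle=\EE[e^{-\tau}]\le\sum_{j\ge0}e^{-j}\hit(B)\le2\hit(B).
\]
The functions $f_k=2^{-k}Q_kR^{-1}u$ depend on the same finite set of edges as $u$, and $\sum_kQ_k^*f_k=u$. Hence $h_k=|f_k|$ satisfies $Uh\ge1$ on $B$, and by Lemma \ref{l.R}
\begin{equation}\label{e.local}
\capa(B)\le\|h\|^2=\langle u,R^{-1}u\rangle\le8\|u\|_*^2\le16\hit(B).
\end{equation}

Let $B$ be closed, so that it is a decreasing intersection of local events $B_n$. If every $B_n$ is visited during $[0,1]$, then by compactness $B$ contains $\omega_t$ or $\omega_{t-}$ for some $t\in[0,1]$. By reversibility, each of these two possibilities has probability $\hit(B)$. Thus $\capa(B)\le16\lim_n\hit(B_n)\le32\hit(B)$.

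Let $B$ be open, so that it is an increasing union of local events $B_n$. Let $h^{(n)}$ be the sequence used in \eqref{e.local} for $B_n$, and fix $\eps>0$. The $h^{(n)}$ are bounded for the Hilbert norm $\|\cdot\|$. By weak compactness and Mazur's lemma, there are finite convex combinations $g^{(j)}$ of $\{h^{(n)}:n\ge j\}$ with $\sum_j\|g^{(j+1)}-g^{(j)}\|\le\eps$. Note that $Ug^{(j)}\ge1$ on $B_j$. The sequence
\[
h=g^{(1)}+\sum_j\bigl|g^{(j+1)}-g^{(j)}\bigr|
\]
dominates every $g^{(j)}$ pointwise. So $Uh\ge1$ on $B$ and $\|h\|\le4\hit(B)^{1/2}+\eps$. This proves (i).

In (ii), the ``if'' statements follow from (i) and stationarity. Suppose that the model is stable. Let $B_M$ be the event that no vertex within distance $M$ of $o$ percolates. It is open and contains $\CC^c$, and $\hit(B_M)\to0$ by Lemma \ref{l.PSS}. Hence $\capa(\CC^c)=0$.

Suppose instead that a.s.\ there is never an infinite cluster. Then each of the closed events $\{x\leftrightarrow\infty\}$ has capacity zero. Taking pointwise suprema of test sequences shows that $\capa$ is countably subadditive, so $\capa(\CC)=0$.
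\end{proof}

\begin{proof}[Proof of Theorem \ref{t.HP}]
We may assume that $A$ is nonempty. Use the version of Theorem \ref{t.main} in which edges are opened, so that $\omega^k$ has law $\pi_{q_k}$ with $q_k=p+2^{-k}p(1-p)$. Take $h_k=a_k\one_A$, where $a_k\ge0$ and $\sum_ka_k=1$. Since $A$ is increasing, $Uh=1$ on $A$. Minimizing $\|h\|^2=\sum_k2^ka_k^2\pi_{q_k}(A)$ over $(a_k)$ gives
\[
\capa(A)\le\Bigl(\sum_k\frac{2^{-k}}{\pi_{q_k}(A)}\Bigr)^{-1},
\]
where the right side is $0$ if the series diverges. Split $(p,1]$ at the points $q_k$. As $\pi_q(A)$ is nondecreasing in $q$, the integral $\int_p^1dq/\pi_q(A)$ is at most twice this series. This proves the inequality.

For the last statement, take $A=\{x\leftrightarrow\infty\}$ for each vertex $x$. By the Harris inequality, $\pi_q(A)\le C_x\theta(q)$ uniformly in $q\ge p_c$.
\end{proof}

\section{Proof of Theorem \ref{t.type}}\label{s.type}

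Let $F_n(\omega)$ be the square root of the effective conductance in $\omega$ between $o$ and the set of vertices at distance $n$ from $o$ in $G$. Each $F_n$ is local and at most $\sqrt{\deg o}$. For every $\omega$, the sequence $F_n(\omega)$ decreases to a limit $F(\omega)$. Here $F^2$ is the effective conductance to infinity, and $F>0$ exactly when the cluster of $o$ is transient \cite{LP}.

The following estimate is analogous to the self-bounding property of Talagrand's convex distance \cite{Ta,BLM}.

\begin{lemma}\label{l.self}
$\Dir(F_n)\le1$ for all $n$.
\end{lemma}

\begin{proof}
By Thomson's principle, $F_n(\omega)$ is the largest strength of a flow $j$ from $o$ to distance $n$ which uses only open edges and satisfies $\sum_ej(e)^2\le1$. The optimal $j$ is an electrical current, so it has no directed cycles. It is therefore a nonnegative combination of unit flows along paths which follow the direction of $j$.

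Given an open edge $e$, discard the paths that use $e$. This lowers the strength by $|j(e)|$, does not increase $|j|$ on any edge, and leaves a flow in $\omega\setminus e$. Hence
\[
0\le F_n(\omega)-F_n(\omega\setminus e)\le|j(e)|.
\]
Squaring and summing over $e$ in \eqref{e.dir} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.type}]
The $F_n$ are bounded for the Hilbert norm $\|\cdot\|_*$. By Mazur's lemma there are finite convex combinations $G_j$ of $\{F_n:n\ge j\}$ with $\|G_{j+1}-G_j\|_*\le2^{-j}$. By Lemma \ref{l.max}, the step functions $t\mapsto G_j(\omega_t)$ a.s.\ converge uniformly on $[0,1]$. Since $G_j(\omega)\to F(\omega)$ for \emph{every} $\omega$, the limit is $F(\omega_t)$. So $F(\omega_t)$ is a.s.\ right-continuous with left limits. This holds for every choice of $o$.

In case (ii), $F(\omega_t)=0$ a.s.\ for all rational $t$, and hence for all $t$.

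In case (i), choose $o$ with $\PP(F>0)>0$. By right-continuity, there is $\delta>0$ such that with positive probability $F(\omega_t)>0$ for all $t\in[0,\delta]$. The event that a transient cluster exists at all times in $[0,\delta]$ does not depend on any finite set of edges, so it has probability $1$. Stationarity completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t.flow}}\label{s.flow}

We subdivide time along a doubly exponential sequence of levels, as in Section 4 of \cite{PSS}. On a general tree, counting the surviving vertices is not enough. We weight them instead so as to obtain an exponential supermartingale.

Identify each edge with its endpoint farther from the root. Let $n_k=2^{2^k}$ and $\lambda_k=k^22^k$. For $x\ne\rho$, let $k(x)$ be the least $k\ge1$ with $|x|\le n_k$. Put
\[
p'_x=p_x\exp\bigl(-(1-p_x)\,n_{k(x)}^{-2}\bigr),\qquad\pi'(x)=\prod_{\rho<y\le x}p'_y.
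\]
Thus $p'_x$ is the probability that the edge $x$ is open throughout a given time interval of length $n_{k(x)}^{-2}$. Since $\sum_k1/n_k<\infty$, we have $\pi'\asymp\pi$.

For a ray $\xi$, let $V(\xi)=\sum_{x\in\xi\setminus\{\rho\}}\lambda_{k(x)}\nu(x)/\pi'(x)$. The hypothesis gives $\int V\,d\nu<\infty$. Restrict $\nu$ to a set $\{V\le M\}$ of positive measure and divide it by $2M$. The resulting nonzero measure, which we still call $\nu$, satisfies
\[
\psi(x):=\frac12+\sum_{\rho<y\le x}\frac{\lambda_{k(y)}\nu(y)}{\pi'(y)}\le1\qquad\text{whenever }\nu(x)>0.
\]
Give $x$ the weight $\phi(x)=\nu(x)\psi(x)/\pi'(x)$.

Let $y$ be a child of $x$, let $\lambda=\lambda_{k(y)}$, and let $\zeta_y$ be a Bernoulli variable with mean $p'_y$. From $e^{-a}\le1-a+a^2/2$ for $a\ge0$,
\[
\log\EE e^{-\lambda\zeta_y\phi(y)}\le-\lambda\frac{\nu(y)}{\pi'(x)}\Bigl(\psi(y)-\frac{\lambda\nu(y)}{2\pi'(y)}\Bigr)\le-\lambda\frac{\nu(y)\psi(x)}{\pi'(x)}.
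\]
Summing over the children of $x$, with independent $\zeta_y$, gives
\begin{equation}\label{e.super}
\EE\exp\Bigl(-\lambda\sum_y\zeta_y\phi(y)\Bigr)\le e^{-\lambda\phi(x)}.
\end{equation}

Let $\mathcal I_k$ be the partition of $[0,1]$ into $n_k^2$ equal intervals, and fix a large $k_0$. For $J\in\mathcal I_{k_0}$, let $S_J$ be the whole of level $n_{k_0}$. For $k>k_0$ and $J\in\mathcal I_k$ contained in $I\in\mathcal I_{k-1}$, let $S_J$ be the set of vertices of level $n_k$ that are joined to an ancestor in $S_I$ by a path open throughout $J$. Put $Y_J=\sum_{x\in S_J}\phi(x)$. Then $Y_J\ge\nu(\rho)/2$ for $J\in\mathcal I_{k_0}$.

Applying \eqref{e.super} one level at a time gives $\EE[e^{-\lambda_kY_J}\mid S_I]\le e^{-\lambda_kY_I}$. Hence
\[
\PP\bigl(Y_J\le Y_I-4/k^2\bigr)\le e^{-4\cdot2^k}.
\]
Choose $k_0$ so that $\sum_{k>k_0}4/k^2<\nu(\rho)/2$ and $\sum_{k>k_0}n_k^2e^{-4\cdot2^k}<1$. Then with positive probability every $S_J$ is nonempty, so there is an infinite cluster at every time in $[0,1]$. Kolmogorov's 0-1 law and stationarity give stability. \qed

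\section{Two examples}\label{s.examples}

A \emph{hub} is a vertex together with $M$ otherwise disjoint paths of length $n$ leading away from it. The hub is \emph{blocked} if none of these paths is entirely open. Whether a hub is ever blocked undergoes a sharp transition when the expected number of open paths is near $\log n$. We will give different hubs widely separated lengths, so that they can be blocked one at a time in nested time intervals.

\begin{lemma}\label{l.hub}
Suppose that the edges of a hub have probabilities at least $1/2$, and that each path is open with probability $q\le2^{1-n}$. Put $\ell=\log n$ and $\mu=Mq$. The following hold as $n\to\infty$.

\smallskip\noindent
(i). If $\ell+\ell^{1/3}/3\le\mu\le2\ell$, then the probability that the hub is blocked at some time in $[0,1]$ tends to $0$.

\smallskip\noindent
(ii). If all the probabilities are $1/2$ and $\mu\le\ell-\ell^{1/3}/3$, then for each fixed interval $I\subset[0,1]$, the probability that the hub is blocked for a positive amount of time in $I$ tends to $1$.
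\end{lemma}

\begin{proof}
(i). The hub is blocked at time $0$ with probability at most $e^{-\mu}$. An open path breaks at rate at most $n/2$. So the expected number of times in $[0,1]$ at which the only open path breaks is at most
\[
Mq(1-q)^{M-1}\,\frac n2\le n\mu e^{-\mu}\le2\ell\,e^{-\ell^{1/3}/3}\to0.
\]

(ii). Let $D_t$ be the event that the hub is blocked at time $t$. For $r\le1$, a path is open at two given times at distance $r$ with probability $q_r=q\bigl((1+e^{-r})/2\bigr)^n\le qe^{-nr/4}$. Hence
\[
\frac{\PP(D_0\cap D_r)}{\PP(D_0)^2}=\Bigl(1+\frac{q_r-q^2}{(1-q)^2}\Bigr)^M\le\exp\Bigl(\frac{\mu e^{-nr/4}}{(1-q)^2}\Bigr).
\]
For $r\ge\ell^2/n$ this is $1+o(1)$, uniformly. Its integral over $r\le\ell^2/n$ is at most $(\ell^2/n)e^{\mu+o(1)}$, which tends to $0$. So $X=\int_I\one_{D_t}\,dt$ satisfies $\EE[X^2]\le(1+o(1))\EE[X]^2$, and $\PP(X>0)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.nogo}]
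\emph{The construction.} Hubs will have types $1,2,\dots$. The types themselves form a rooted tree, numbered in breadth-first order, and we refer to its levels as generations. When we reach type $i$ we choose a large $n_i$ and put
\[
\ell_i=\log n_i,\qquad K_i=\lceil\ell_i^{2/3}\rceil,\qquad m_i=\Bigl\lceil\frac{2^{n_i}\ell_i}{K_i+1/2}\Bigr\rceil.
\]
We give type $i$ exactly $m_i$ child types.

The root of $T$ is a hub of type $1$. For each child type $j$ of $i$, a hub of type $i$ has $K_i$ paths of length $n_i$, each of which ends at a new hub of type $j$. The tree $T'\supset T$ is defined in the same way, with $K_i+1$ in place of $K_i$. On $T$, let $p'_e=\frac12(1+1/K_i)$ if $e$ is the last edge of a path of a hub of type $i$, and let $p'_e=1/2$ otherwise.

At parameter $1/2$, the expected number of open paths of a hub of type $i$ in $T$ is
\[
\mu_i=K_im_i2^{-n_i}=\ell_i-\bigl(\tfrac12+o(1)\bigr)\ell_i^{1/3},
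\]
where $o(1)$ refers to $n_i\to\infty$. In $T'$ at parameter $1/2$, and also in $T$ with the probabilities $p'_e$, it is
\[
\mu'_i=(K_i+1)m_i2^{-n_i}=\ell_i+\bigl(\tfrac12+o(1)\bigr)\ell_i^{1/3}.
\]

Let $N_i$ be the number of hubs of type $i$ in $T'$. It is determined before $n_i$ is chosen. Along with the $n_i$ we choose negative powers of two $\delta_1>\delta_2>\cdots$, and we set $\delta_0=1$. Using Lemma \ref{l.hub}, take $n_i\ge\max(i,N_i)$ so large that the following hold.

\begin{itemize}
\item[(a)] Each of $K_i^{-1}$, $N_ie^{-\mu_i}$, $N_i\ell_i^{-1/3}$ and $m_i(N_iK_i2^{-n_i})^2$ is at most $\eps2^{-i-1}$.
\item[(b)] In $T'$ at $1/2$, and in $T$ with $(p'_e)$, the probability that some hub of type $i$ is blocked at some time in $[0,1]$ is at most $2^{-i-1}$.
\item[(c)] In $T$ at $1/2$, with probability at least $1-2^{-i}$, every hub of type $i$ is blocked for a positive amount of time in every dyadic subinterval of $[0,1]$ of length $\delta_{i-1}/2$.
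\end{itemize}

The hubs of types at most $i$ have finitely many edges. So by (c) we can choose $\delta_i$ so small that, in $T$ at $1/2$, the following event $E_i$ has probability at least $1-2^{1-i}$:
\begin{itemize}
\item for each hub of type $i$, every subinterval of $[0,1]$ of length $\delta_{i-1}$ contains an interval of length $\delta_i$ throughout which that hub is blocked; and
\item no edge of a hub of type at most $i$ is resampled during $[0,\delta_i]$.
\end{itemize}

\medskip\noindent
\emph{Criticality.} By (a), at parameter $1/2$ there is positive probability that no hub of $T$ is blocked. So $T$ and $T'$ percolate at $1/2$. For $p<1/2$, the expected total number of open paths of hubs in $T'$ is $\sum_iN_i\mu'_i(2p)^{n_i}$, which is finite because $n_i\ge\max(i,N_i)$. Hence both trees have $p_c=1/2$.

\medskip\noindent
\emph{The stable models.} By (b), in $T'$ at $1/2$ and in $T$ with $(p'_e)$, with probability at least $1/2$ no hub is blocked at any time in $[0,1]$. The root then percolates throughout $[0,1]$, and Lemma \ref{l.PSS} gives stability.

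\medskip\noindent
\emph{$T$ is not stable at $1/2$.} Call a hub \emph{entered} if the path leading to it from its parent hub is open. The probability that at time $0$ two entered hubs have the same type, this type being a child of $i$, is at most $m_i(N_iK_i2^{-n_i})^2$. By (a) and Borel--Cantelli, a.s.\ for all large $j$ at most one hub of type $j$ is entered at time $0$. Also, a.s.\ $E_i$ holds for all large $i$.

Take a sufficiently late generation, consisting of the types $i_0,\dots,i_1$. By $E_{i_0-1}$, the set of entered hubs of this generation is constant during $[0,\delta_{i_0-1}]$. It contains at most one hub of each type. Using $E_{i_0},\dots,E_{i_1}$ in turn, we find nested intervals
\[
[0,\delta_{i_0-1}]\supset I_{i_0}\supset\dots\supset I_{i_1},\qquad|I_i|=\delta_i,
\]
such that the entered hub of type $i$, if there is one, is blocked throughout $I_i$. During $I_{i_1}$ no open path from the root gets past this generation. So a.s.\ the root fails to percolate at some time in $[0,1]$, and Lemma \ref{l.PSS} shows that the model is not stable.

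\medskip\noindent
\emph{Conductances.} Let $T_0$ be the tree built in the same way with one path for each child type. In $T$, and in $T'$, the copies of a given vertex of $T_0$ are permuted transitively by automorphisms fixing the root. They therefore have the same voltage and may be identified. This turns each tree into $T_0$, with the conductance of every edge multiplied by its number of copies. The ratio of these numbers for $T'$ and $T$ lies between $1$ and $\prod_i(1+1/K_i)\le e^{\eps/2}\le1+\eps$. Rayleigh monotonicity gives (i).

\medskip\noindent
\emph{Absolute continuity.} Explore the cluster of the root one edge at a time. The two laws differ only on last edges of paths. Under either law, the last edge of a given path of a hub of type $i$ is examined with probability at most $2^{1-n_i}$. When examined, it contributes at most $CK_i^{-2}$ to the relative entropy, in either direction. By the chain rule, both relative entropies between the two laws of the cluster are at most
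\[
C\sum_iN_i\mu_iK_i^{-2}\le C\sum_iN_i\ell_i^{-1/3}<\infty.
\]
This proves (ii).
\end{proof}

\section{Proof of Theorem \ref{t.second}}\label{s.second}

Let $W_n$ be the number of vertices of level $n$ connected to the root, so that $w_n=\EE[W_n]$.

\begin{proof}[Proof of Theorem \ref{t.second}; convergent case]
Put $r_n=\sum_{l\ge n}1/w_l$. Call $t$ a flip time if an edge which is pivotal for $\{\rho\leftrightarrow\infty\}$ switches at time $t$. Theorem 5.2 of \cite{PSS} states that with positive probability there are infinitely many flip times in $[0,1]$, provided that the degrees are bounded, $r_1<\infty$, and
\[
\sum_{m=1}^n\frac1m\le C\sum_{m=1}^nr_m,\qquad
\sum_n\frac1{(w_nr_{n+1})^2}<\infty,\qquad
\sum_n\frac1{(n+1)w_nr_n^2}<\infty.
\]
In our setting $w_{n+1}\asymp w_n$, so the degrees are bounded. Regular variation gives $r_n\ge cn/w_n$, and together with $\sum w_n/n^3<\infty$ it gives $w_n\le Cn^2$. The three conditions follow.

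By time reversal, with positive probability infinitely many of the flip times are times at which an edge opens. Each of these is the left endpoint of a component of $Z$.
\end{proof}

The divergent case needs one static estimate.

\begin{lemma}\label{l.small}
For spherically symmetric percolation and $x\ge1$, we have $\PP(0<W_n\le x)\le32x/w_n$.
\end{lemma}

\begin{proof}
Lemma 5.1 of \cite{PSS} states that $\EE[W_n]\,\PP(W_n=1)\le\PP(W_n>0)^2$ for every spherically symmetric percolation. Apply it after cutting the tree at level $n$ and attaching to each leaf one more edge, open with probability $u$. This gives
\[
\EE\bigl[uW_n(1-u)^{W_n-1}\bigr]\le\frac1{uw_n}.
\]
If $u=1/(2j)$, the variable on the left is at least $1/8$ on $\{j\le W_n<2j\}$. So this event has probability at most $16j/w_n$. Sum over the powers of two $j\le x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.second}; divergent case]
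Divergence forces $\alpha\ge2$. So there is $c_0>0$ with $w_l\ge c_0(l/n)^{3/2}w_n$ for all $l\ge n\ge1$. Fix a power of two $\Lambda\ge2$ with $\frac34c_0\Lambda^{1/2}\ge18$, and put
\[
n_k=\Lambda^k,\qquad X_k=W_{n_k}/n_k,\qquad\lambda_k=w_{n_k}/n_k^2.
\]
Then $\sum_k\lambda_k=\infty$ and $\lambda_{k+1}\asymp\lambda_k$. Say that a configuration \emph{stalls} at $k$ if
\[
X_k>0\quad\text{and}\quad X_{k+1}\le4X_k+1.
\]
We will show that a.s.\ there is $k_0$ such that no $\omega_t$ with $t\in[0,1]$ stalls at any $k\ge k_0$. This suffices. Indeed, $X_{k_0}>0$ then implies $X_k>0$ for all $k$, so the root percolates exactly when it is connected to level $N=n_{k_0}$. That event involves finitely many edges, so $Z$ has finitely many components.

\medskip\noindent
\emph{The test functions.} Fix $k$, and let $\tilde\omega=\omega^j$ be the thinned configuration with $2^{-j}=1/(4n_{k+1})$. Tildes refer to $\tilde\omega$. It is a spherically symmetric percolation, with $\frac34w_n\le\tilde w_n\le w_n$ for $n\le n_{k+1}$. For a constant $\gamma>0$ to be chosen, let
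\[
f_k(\tilde\omega)=e^{2\gamma\tilde X_k}\,\one\bigl\{\tilde X_k>0,\ \tilde X_{k+1}\le8\tilde X_k+1\bigr\}.
\]
We have $\EE[X_k-\tilde X_k\mid\omega]\le X_k/4$. So $\tilde X_k\ge X_k/2$ with conditional probability at least $1/2$. Since $\tilde X_{k+1}\le X_{k+1}$, it follows that
\begin{equation}\label{e.stall}
\EE[f_k(\tilde\omega)\mid\omega]\ge\tfrac12e^{\gamma X_k}\qquad\text{whenever $\omega$ stalls at $k$.}
\end{equation}

We next bound $\EE[f_k^2]$. Given the first $n_k$ levels, $\tilde W_{n_{k+1}}$ is a sum of $\tilde W_{n_k}$ independent copies of a nonnegative variable $V$. Its mean is $v=\tilde w_{n_{k+1}}/\tilde w_{n_k}\ge18\Lambda$. Classifying pairs of vertices by the level of their last common ancestor gives
\[
\EE[V^2]\le v^2\sum_{l=n_k}^{n_{k+1}}\frac{\tilde w_{n_k}}{\tilde w_l}\le Cn_kv^2.
\]
From $\EE e^{-uV}\le\exp(-uv+u^2\EE[V^2]/2)$, a sum of $m$ independent copies of $V$ is at most $mv/2$ with probability at most $\exp(-mv^2/(8\EE[V^2]))$. Hence there is $c_1>0$, independent of $k$, with
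\[
\PP\bigl(\tilde X_{k+1}\le9\tilde X_k\bigm|\tilde X_k\bigr)\le e^{-c_1\tilde X_k}.
\]
Take $\gamma=c_1/8$. If $\tilde X_k\ge1$, then $8\tilde X_k+1\le9\tilde X_k$. So by Lemma \ref{l.small},
\begin{equation}\label{e.fk}
\EE[f_k^2]\le C\,\EE\bigl[e^{-c_1\tilde X_k/2};\,\tilde X_k>0\bigr]\le\frac{Cn_k}{w_{n_k}}=\frac C{n_k\lambda_k}.
\end{equation}

\medskip\noindent
\emph{The maximal inequality.} Let $a_k=\lambda_k/(\lambda_1+\dots+\lambda_k)$. By the Abel--Dini theorem,
\[
\sum_ka_k=\infty\qquad\text{and}\qquad\sum_ka_k^2/\lambda_k<\infty.
\]
Also $a_k\le C_1a_{k+1}$ for some constant $C_1\ge1$. Define $h_j=a_kf_k$ when $2^j=4n_{k+1}$, and $h_j=0$ for all other $j$. By \eqref{e.fk}, $\|h\|^2\le C\sum_ka_k^2/\lambda_k<\infty$. Proposition \ref{p.key} shows that
\[
\Sigma:=\sup_{t\in[0,1]}Uh(\omega_t)<\infty\quad\text{a.s.}
\]

Suppose that some $\omega_t$ stalls at $k$. Then $X_i>0$ for all $i\le k$. Split $\{1,\dots,k\}$ into blocks $\{i-b,\dots,i\}$ with $b\ge0$, such that $\omega_t$ stalls at $i$ and at no other index of the block. In such a block $X_i\ge(4^b-1)/3$, so
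\[
a_{i-b}+\dots+a_i\le(b+1)C_1^b\,a_i\le C\,a_ie^{\gamma X_i}.
\]
Summing over the blocks and using \eqref{e.stall}, we get $a_1+\dots+a_k\le C\Sigma$. Since $\sum_ka_k=\infty$, this bounds $k$ uniformly in $t\in[0,1]$, as required.
\end{proof}

\section{Some open questions}\label{s.open}

\begin{enumerate}
\item The converse of the last statement of Theorem \ref{t.HP} fails for general trees \cite{HP}. Does it hold for transitive graphs? This would reduce the existence of exceptional times on $\Z^3$ to a static estimate on $\theta$.

\item The trees in Theorem \ref{t.nogo} are locally finite but have unbounded degrees. Are there examples of bounded degree, with edge probabilities bounded away from $0$ and $1$?

\item What replaces the test of Theorem \ref{t.second} when $w_n$ is not regularly varying?
\end{enumerate}

\end{document}
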